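# Asymptotically efficient kriging without a covariance model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kriging is optimal when the covariance function is known. In practice the covariance is selected and fitted from the same single realization that is to be predicted, and the efficiency of this practice has been justified for parametric covariance families. We show that isotropy alone suffices in dimension $d\ge2$. A generalized information criterion (GIC) selects the explanatory variables and a covariance model together, and the fitted parameters are substituted into the kriging formula. For $n$ noisy observations at random sites, the risk of this predictor is $1+O(N^{-(d-1)/(d+1)})$ times the risk of kriging with the true parameters, up to logarithmic factors in the remainder. Here $N$ is $n$ times the latter risk. The bound is uniform over all isotropic covariance functions of bounded variance and over all growth rates of the domain. No predictor attains a better exponent. Uniform efficiency is impossible when $d=1$, and it is impossible in every dimension if only stationarity is assumed. We also treat consistent variable selection and prediction without measurement error.

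## 1. Introduction

A map of soil contamination or rainfall is usually produced in two steps. The analyst first chooses explanatory variables and a covariance model and fits them to the data. The fitted model is then treated as the truth, and the kriging predictor is computed at unsampled sites. There is seldom a physical reason to believe in the chosen covariance family, and there is only one realization with which to check it. A basic question is therefore whether a data-driven procedure can predict as well as someone who knows the true covariance.

The question is most delicate under fixed domain asymptotics. There the covariance function cannot in general be estimated consistently, even within the Matérn family [Zhang (2004)]. Moreover, the optimal risk tends to zero, so a small excess risk is not enough. One has to show that the *ratio* of the two risks tends to one. The same requirement arises under mixed domain asymptotics, where the region grows while the sampling becomes denser.

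Stein (1988, 1999) proved that a fixed misspecified covariance gives asymptotically efficient predictions if it is compatible with the truth, and Kirchner and Bolin (2022) gave necessary and sufficient conditions. Putter and Young (2001) allowed an estimated covariance under a contiguity condition, which they verified in some parametric models. Likelihood theory for the Matérn family is now well developed [Kaufman and Shaby (2013); Qaqish, Banerjee and Li (2026)]. For model selection, Chang, Huang and Ing (2014) established consistency and Kullback–Leibler loss efficiency of GIC for choosing regressors under a given parametric covariance model, possibly misspecified. They left aside spatial prediction and the joint selection of regressors and covariance. Huang and Chen (2007) and Bachoc (2018) obtained predictive optimality relative to a class of candidates.

Much less is known without a parametric family. Shapiro and Botha (1991) proposed finite mixtures of Bessel functions as general isotropic models. Wang and Ghosh (2026) proved consistency of a sieve likelihood estimator under increasing domain asymptotics. The closest prediction result we know is that of Siviero, Chautru and Clémençon (2022). They bound the additive excess risk of nonparametric plug-in kriging, for a compactly supported isotropic covariance that is estimated from an independent realization on a grid. We know of no earlier result in which the risk ratio tends to one over all isotropic covariances.

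Let $R_n^*$ be the risk of kriging with the true parameters, and let $N_n=nR_n^*$. Our results are the following.

1. For $d\ge2$, the plug-in predictor selected by GIC among Shapiro–Botha models has risk at most
$$R_n^*\{1+K N_n^{-(d-1)/(d+1)}\log^5 n\},$$
apart from a term for the regression coefficients (Theorem 3.1). No smoothness, mixing or spectral density is assumed. The predictor is asymptotically efficient for every nonconstant isotropic field when the domain grows like a power of $n$. On a fixed domain, it is efficient whenever the spectral tail has a polynomial lower bound (Corollary 6.1).
2. The exponent $(d-1)/(d+1)$ is optimal among all predictors. A constant factor is lost in the worst case when $d=1$, or when isotropy is weakened to stationarity (Theorem 4.1).
3. Without measurement error, a GIC-weighted predictive distribution approaches the true one at the rate $n^{-(d-1)/(d+1)}\log^3n$, on average over sample sizes (Theorem 5.1).

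The role of the dimension has a simple explanation. On a domain of unit size, the frequencies of length about $j$ carry about $j^{d-1}$ degrees of freedom. Isotropy gives them a common variance, so one realization contains many replicates when $d\ge2$. The same principle underlies blockwise shrinkage in sequence models [Cavalier and Tsybakov (2001)]. At scattered sites, however, the candidate covariance matrices have no common eigenbasis. Our main task is to show that a good likelihood fit at the observed sites forces good predictions at new sites.

Section 2 gives the model and the criterion. Sections 3 and 4 contain the upper and lower bounds. Section 5 removes the measurement error, Section 6 gives examples, and Section 7 discusses what remains open.

## 2. Models and criteria

### 2.1. Geostatistical regression models

Let $s_i\in\mathbb R^d$ be sites and $x_i=(1,x_{i1},\dots,x_{ip_n})'$ explanatory variables, with $p_n\ge1$. We observe $(s_i,x_i,Z_i)$ for $i=1,\dots,n$, where
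$$Z_i=S_i+\epsilon_i,\qquad S_i=x_i'\beta+\eta(s_i).$$
The errors $\epsilon_i$ are independent $N(0,v^2)$ variables. The process $\eta$ is independent of the errors, Gaussian, centered, stationary and isotropic, and it has a continuous covariance function.

Let $\sigma_r$ be the uniform probability measure on the sphere of radius $r$ in $\mathbb R^d$. By Schoenberg (1938), the possible covariance functions are exactly
$$C_F(h)=\int_{[0,\infty)}\Omega(r|h|)\,F(dr),\qquad \Omega(r|h|)=\int e^{i\omega'h}\sigma_r(d\omega),$$
where $F$ is a finite measure. The spectral measure of $\eta$ is $\mu_F=\int\sigma_r\,F(dr)$.

Write $\theta=(\beta,F,v^2)$, with true value $\theta_0=(\beta_0,F_0,v_0^2)$. Let $Z=(Z_1,\dots,Z_n)'$ and $X=(x_1,\dots,x_n)'$. Given the design, $Z$ has covariance matrix $\Sigma(\theta)=(C_F(s_i-s_j))_{i,j\le n}+v^2I$ and log-likelihood $\ell(\theta)$. At a new point $(s_i,x_i)$, with $i\notin\{1,\dots,n\}$, the kriging predictor is
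$$\hat S_i(\theta)=x_i'\beta+\big(C_F(s_i-s_1),\dots,C_F(s_i-s_n)\big)\,\Sigma^{-1}(\theta)(Z-X\beta).$$

A predictor $\hat S$ of $S_0$ is any measurable function of the data and $(s_0,x_0)$. Put
$$R_n(\hat S)=E(\hat S-S_0)^2,\qquad R_n^*=R_n(\hat S_0(\theta_0)),\qquad N_n=nR_n^*.$$
The number $N_n$ plays the role of the effective degrees of freedom of the field. Since $\hat S_0(\theta_0)$ is the conditional mean of $S_0$,
$$R_n(\hat S)-R_n^*=E\{\hat S-\hat S_0(\theta_0)\}^2. \tag{2.1}$$
We call $\hat S$ *asymptotically efficient* if $R_n(\hat S)/R_n^*\to1$.

### 2.2. Generalized information criterion

Suppose that the sites lie in a ball of radius $\rho_n$. The class of isotropic covariances is invariant under a change of scale. Except in Section 6.1, we therefore choose the origin and the unit of length so that this ball is the unit ball.

Fix $B\ge3$ and let
$$\Theta=\{\theta:\ \|\beta\|_1\le B,\ \ v^2\ge1/B,\ \ F([0,\infty))+v^2\le B\}.$$
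Let $\mathcal A_n$ be a collection of subsets $\alpha\subseteq\{1,\dots,p_n\}$ with cardinalities $p(\alpha)\le n$. For $\alpha\in\mathcal A_n$ and $0\le k\le n$, the model $\Theta(\alpha,k)$ consists of those $\theta\in\Theta$ for which $\beta$ is supported on $\alpha$ and the intercept, and $F$ is a sum of at most $k$ point masses in $[0,n^3]$. Define
$$\Gamma(\alpha,k)=-2\max_{\theta\in\Theta(\alpha,k)}\ell(\theta)+\operatorname{pen}(\alpha,k),\qquad \operatorname{pen}(\alpha,k)=\tau_np(\alpha)+104\,k\log n, \tag{2.2}$$
where $\tau_n\ge48\log(np_n)$. The numerical constants have not been optimized.

Let $(\hat\alpha,\hat k)$ minimize $\Gamma$, and let $\hat\theta$ be the corresponding maximum likelihood estimate. Any measurable choices may be used. Our predictor is
$$\hat S_{\rm GIC}=\hat S_0(\hat\theta).$$
The same observations are used for selection, estimation and prediction.

## 3. Spatial prediction under an unknown isotropic covariance

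We impose two conditions.

**(C1)** The pairs $(s_i,x_i)$, $i\ge0$, are independent and identically distributed, and are independent of $\eta$ and the errors. They satisfy $|x_{ij}|\le1$. In the units of Section 2.2, $s_i$ has a density $q\le B$ supported in the unit ball.

**(C2)** $\theta_0\in\Theta$, and the set $\alpha^0$ of variables with nonzero coefficients belongs to $\mathcal A_n$.

The design distribution, $\theta_0$ and $\rho_n$ may depend on $n$ in any way. Thus fixed, mixed and increasing domains are all included. In Sections 3 and 4, $K$ and $c$ are positive constants that depend only on $(d,B)$ and may change between occurrences. "Large $n$" means $n\ge n_0(d,B)$.

We call $[j-1,j)$ the $j$th *band*, and set
$$w_j=F_0([j-1,j)),\qquad \kappa_n=\sum_{j\ge1}\min\Big\{1,\frac{n^2w_j^2}{j^{d-1}}\Big\}.$$
Roughly, $\kappa_n$ counts the bands that can be distinguished from white noise.

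**Theorem 3.1.** *Let $d\ge2$ and assume (C1) and (C2). For large $n$,*
$$R_n(\hat S_{\rm GIC})-R_n^*\le\frac Kn\big\{(\kappa_n+1)\log^5n+\tau_np(\alpha^0)\log^3n\big\}. \tag{3.1}$$
*If $N_n\ge1$, then*
$$\frac{R_n(\hat S_{\rm GIC})}{R_n^*}\le1+K\Big\{\frac{\log^5n}{N_n^{(d-1)/(d+1)}}+\frac{\tau_np(\alpha^0)\log^3n}{N_n}\Big\}. \tag{3.2}$$

The proof uses four propositions. The first two show that every isotropic covariance is close to a small candidate model. The other two carry a likelihood bound over to unsampled sites.

### 3.1. Approximation of isotropic covariances

Let $\mathbb B(\omega)$ be the closed unit ball centered at $\omega$. For a finite symmetric measure $\mu$ on $\mathbb R^d$, write
$$\mu^*=\sup_\omega\mu(\mathbb B(\omega)),\qquad \mathcal I(\mu)=\int\mu(\mathbb B(\omega))\,\mu(d\omega).$$
Part (i) below is a standard inequality of large sieve type. Part (iii) uses the bound of Opper and Vivarelli (1999).

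**Proposition 3.1.** *Let $d\ge1$ and assume (C1). Let $C(h)=\int e^{i\omega'h}\mu(d\omega)$, and let $T$ be the operator on $L^2(q)$ with kernel $C(s-t)$.*

(i) *For $\psi\in L^2(\mu)$,*
$$E\Big|\int e^{i\omega's_0}\psi(\omega)\mu(d\omega)\Big|^2\le K\int|\psi(\omega)|^2\mu(\mathbb B(\omega))\,\mu(d\omega).$$
*In particular, $\|T\|\le K\mu^*$ and $\sup_tEC^2(s_0-t)\le K\mathcal I(\mu)$.*

(ii) *$EC^2(s_0-s_1)\ge\mathcal I(\mu)/4$.*

(iii) *If $\eta$ is stationary with spectral measure at least $\mu$, and $v_0^2\ge1/B$, then $R_n^*\ge\mu(\mathbb R^d)/(1+Kn\mu^*)$.*

*Proof.* (i) Let $\chi$ be a smooth symmetric probability density supported in the ball of radius $1/2$, with Fourier transform $\hat\chi$. Then $q\le4B\hat\chi^2$, and the Fourier transform of $\hat\chi^2$ is bounded and supported in the unit ball. The left side is therefore at most
$$K\iint_{|\omega-\tilde\omega|\le1}|\psi(\omega)||\psi(\tilde\omega)|\,\mu(d\omega)\mu(d\tilde\omega).$$
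Now use $2ab\le a^2+b^2$. The operator $T$ is the map $\psi\mapsto\int e^{i\omega's}\psi\,d\mu$ composed with its adjoint, which gives the bound on $\|T\|$. Taking $\psi(\omega)=e^{-i\omega't}$ gives the last bound.

(ii) The left side equals $\iint|\hat q(\omega-\tilde\omega)|^2\mu(d\omega)\mu(d\tilde\omega)$, and $|\hat q|\ge\cos1>1/2$ on the unit ball.

(iii) Write the covariance of $\eta$ as $\langle\Phi(s),\Phi(t)\rangle$ in a Hilbert space. Given the design, the kriging variance is $\langle\Phi(s_0),A^{-1}\Phi(s_0)\rangle$, where $A=I+v_0^{-2}\sum_{i=1}^n\Phi(s_i)\otimes\Phi(s_i)$. This expression is convex in $A$. Jensen's inequality gives
$$R_n^*\ge\sum_l\frac{\lambda_l}{1+Bn\lambda_l},$$
where the $\lambda_l$ are the eigenvalues of the covariance operator of $\eta$ on $L^2(q)$. They dominate the eigenvalues of $T$. Hence the sum is at least $\operatorname{tr}T/(1+Bn\|T\|)$, and $\operatorname{tr}T=\mu(\mathbb R^d)$. $\square$

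The quantity $\sigma_r(\mathbb B(\omega))$ is at most $K(1+r)^{1-d}$ and vanishes unless $|r-|\omega||\le1$. It is at least $c(1+r)^{1-d}$ when $|\omega|=r$. Thus any $F$ with band masses $w_j$ satisfies
$$\mu_F^*\le K\sup_j\frac{w_j}{j^{d-1}},\qquad \mathcal I(\mu_F)\le K\sum_j\frac{w_j^2}{j^{d-1}}. \tag{3.3}$$

**Proposition 3.2.** *Under the assumptions of Theorem 3.1:*

(i) *$\sum_j\min(j^{d-1},nw_j)\le KN_n$, and $\kappa_n\le K(1+N_n)^{2/(d+1)}$.*

(ii) *For large $n$, there are $k_*\le\kappa_n\lceil\log n\rceil$ and a nonrandom $\theta_*\in\Theta(\alpha^0,k_*)$ such that $E\{\ell(\theta_0)-\ell(\theta_*)\}_+\le K(\kappa_n+1)$.*

*Proof.* (i) Scale $F_0$ down on each band to have mass $\min(w_j,j^{d-1}/n)$. By (3.3), the resulting spectral measure has $\mu^*\le K/n$. Proposition 3.1(iii) gives the first claim. Next,
$$\min(1,n^2w_j^2j^{1-d})\le\min(1,nw_jj^{(1-d)/2})\le j^{(1-d)/2}\min(j^{d-1},nw_j).$$
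Hence $\kappa_n\le J+KN_nJ^{(1-d)/2}$ for every integer $J\ge1$. Take $J=\lceil(1+N_n)^{2/(d+1)}\rceil$.

(ii) Mark the bands with $n^2w_j^2\ge j^{d-1}$. There are at most $\kappa_n$ of them, and each has $j\le n^2B^2\le n^3$.

On marked bands we match moments, as Ghosal and van der Vaart (2001) do for normal mixtures. Let $M=\lceil\log n\rceil$. By Carathéodory's theorem, the restriction of $F_0$ to a band can be replaced by at most $M$ point masses in the closed band, without changing its moments of orders $0,\dots,M-1$. For $|h|\le2$ we have $|\partial_r^M\Omega(r|h|)|\le2^M$. By Taylor's theorem at the midpoint of the band, the replacement changes the covariance by at most
$$2w_j/M!. \tag{3.4}$$

Delete all unmarked bands and add their total mass to $v_0^2$. Keep $\beta_0$. This defines $\theta_*$. The total variance is unchanged. Also $k_*\le n$ for large $n$, by (i) and $N_n\le Bn$. Thus $\theta_*\in\Theta(\alpha^0,k_*)$.

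The matrix $\Sigma(\theta_0)-\Sigma(\theta_*)$ has zero diagonal. Up to an error of $2B/M!$, its other entries are the covariances of the deleted part. Proposition 3.1(i) and (3.3) give, for the Frobenius norm,
$$E\|\Sigma(\theta_0)-\Sigma(\theta_*)\|_F^2\le Kn^2\sum_{j\text{ unmarked}}\frac{w_j^2}{j^{d-1}}+K\le K(\kappa_n+1).$$
Both matrices are at least $I/B$. The sum of the two Kullback–Leibler divergences between the corresponding laws is therefore at most $\frac12B^2\|\Sigma(\theta_0)-\Sigma(\theta_*)\|_F^2$. Finally, $E\{\ell(\theta_*)-\ell(\theta_0)\}_+\le Ee^{\ell(\theta_*)-\ell(\theta_0)}=1$. The claim follows. $\square$

### 3.2. From likelihood to prediction

We use the points with indices $n+1,\dots,2n$ as test points. Fix $\theta=(\beta,F,v_1^2)\in\Theta$. Let $C_0$ and $C_1$ be the covariance matrices of $(\eta(s_1),\dots,\eta(s_{2n}))$ under $\theta_0$ and $\theta$, and put
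$$V_j=C_j+v_j^2I,\qquad \bar V=\frac{V_0+V_1}2,\qquad \Delta=\frac{V_0-V_1}2,\qquad g=\Big(\frac{x_i'(\beta_0-\beta)}2\Big)_{i=1}^{2n}.$$
Let $\iota:\mathbb R^n\to\mathbb R^{2n}$ append $n$ zeros, and write $\Sigma_j=\iota'V_j\iota$ and $\bar\Sigma=\iota'\bar V\iota$. Define
$$a=\bar\Sigma^{-1}\{Z-X(\beta_0+\beta)/2\},\qquad y=\Delta\iota a,\qquad u=\iota'(g+y).$$
Then
$$Z-X\beta_0=\Sigma_0a-u,\qquad Z-X\beta=\Sigma_1a+u. \tag{3.5}$$

We measure the discrepancy between $\theta$ and $\theta_0$ by
$$G=g'\iota\bar\Sigma^{-1}\iota'g,\qquad Q=u'(\Sigma_0^{-1}+\Sigma_1^{-1})u,\qquad Y=y'\bar V^{-1}y,$$
and by the Bhattacharyya divergences
$$D_m=\tfrac12\log\det\bar V^{(m)}-\tfrac14\log\det V_0^{(m)}-\tfrac14\log\det V_1^{(m)},\qquad m\le2n.$$
The superscript denotes the leading $m\times m$ block. The matrix $H_m=(\bar V^{(m)})^{-1/2}\Delta^{(m)}(\bar V^{(m)})^{-1/2}$ satisfies
$$\|H_m\|<1,\qquad D_m=-\tfrac14\log\det(I-H_m^2)\ge\tfrac14\operatorname{tr}H_m^2. \tag{3.6}$$

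**Proposition 3.3.** *Assume (C1) and (C2). For large $n$, each fixed $\theta\in\Theta$ and each $z>0$, the following inequalities hold together with probability at least $1-4e^{-z}$:*

(i) *$\frac12\{\ell(\theta)-\ell(\theta_0)\}+\frac1{16}(D_n+G+Q)\le z$;*

(ii) *$D_{2n}\le K(D_n+z)$;*

(iii) *$Y\le K(G+D_{2n}+z)$.*

*Proof.* (i) Condition on the design. Let $f_0$ and $f_1$ be the densities of $Z$ under $\theta_0$ and $\theta$. Let $\bar f$ be the density of $N(X(\beta_0+\beta)/2,\bar\Sigma)$. By (3.5), the quadratic forms in $f_0$ and $f_1$ sum to $2a'\bar\Sigma a+Q$. Hence
$$\sqrt{f_0f_1}=\bar f\,e^{D_n-Q/4}.$$
The Gaussian affinity formula gives $\int\sqrt{f_0f_1}=e^{-D_n-G/2}$. By Jensen's inequality,
$$\int\sqrt{f_0f_1}\,e^{Q/16}\le e^{D_n}\Big(\int\bar fe^{-Q/4}\Big)^{3/4}=e^{-D_n/2-3G/8}.$$
Thus the exponential of the left side of (i) has expectation at most one. By Markov's inequality, (i) fails with probability at most $e^{-z}$.

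(ii) We use the following result of McDiarmid and Reed (2006); see also Boucheron, Lugosi and Massart (2009). Let $\zeta\ge0$ be a function of independent variables. Suppose that there are functions $\zeta_i$, not depending on the $i$th variable, such that $0\le\zeta-\zeta_i\le1$ and $\sum_i(\zeta-\zeta_i)\le a_0\zeta$. Then, for $t>0$,
$$P(\zeta\ge E\zeta+t)\le\exp\Big\{-\frac{t^2}{2a_0(E\zeta+t)}\Big\},\qquad P(\zeta\le E\zeta-t)\le\exp\Big\{-\frac{t^2}{2(a_0E\zeta+t/3)}\Big\}. \tag{3.7}$$

Fix $m$. Let $P_0,P_1,\bar P$ be the inverses of $V_0^{(m)},V_1^{(m)},\bar V^{(m)}$. Deleting site $i$ decreases $D_m$ by
$$\delta_i=\tfrac14\log\frac{(P_0)_{ii}(P_1)_{ii}}{\bar P_{ii}^2}.$$
The reciprocals of these diagonal entries are conditional variances, and they lie in $[1/B,B]$. A conditional variance is a minimum of linear functions of the covariance matrix, so it is concave in that matrix. Together with the arithmetic–geometric mean inequality, these facts give $0\le\delta_i\le\log B$.

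Let $A=(P_0+P_1)/2=\bar P^{1/2}(I-H_m^2)^{-1}\bar P^{1/2}$. Then $\bar P\preceq A\preceq BI$, and
$$\delta_i\le\tfrac12\log(A_{ii}/\bar P_{ii})\le\tfrac B2(A-\bar P)_{ii}.$$
Summing over $i$ and using (3.6),
$$\sum_i\delta_i\le\frac{B^2}2\operatorname{tr}\{A^{-1}(A-\bar P)\}=\frac{B^2}2\operatorname{tr}H_m^2\le2B^2D_m. \tag{3.8}$$

Therefore (3.7) applies to $\zeta=D_m/\log B$ with $a_0=2B^2$. With probability at least $1-2e^{-z}$,
$$ED_n\le2D_n+Kz,\qquad D_{2n}\le2ED_{2n}+Kz.$$
By exchangeability, (3.8) also gives $m(ED_m-ED_{m-1})\le2B^2ED_m$. It follows that $ED_{2n}\le(1-2B^2/n)^{-n}ED_n\le KED_n$, which proves (ii).

(iii) Condition on the design. The map $O=\bar V^{1/2}\iota\bar\Sigma^{-1/2}$ is an isometry, and
$$\sqrt Y=\big\|H_{2n}O\bar\Sigma^{-1/2}\{\iota'g+(Z-X\beta_0)\}\big\|.$$
The vector $\bar\Sigma^{-1/2}(Z-X\beta_0)$ is centered Gaussian with covariance at most $2I$. By Gaussian concentration, $\sqrt Y\le\sqrt G+\sqrt2\|H_{2n}\|_F+2\sqrt z$ with probability at least $1-e^{-z}$. Now apply (3.6). $\square$

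To handle the estimated parameter, we discretize in the manner of Barron and Cover (1991). Let $\mathcal N(\alpha,k)$ consist of those $\theta\in\Theta(\alpha,k)$ for which the coefficients, the locations and masses of the atoms, and $v^2-1/B$ are multiples of $n^{-4}$. For large $n$, it has at most $n^{12k+5p(\alpha)+10}$ elements. Let $\mathcal N$ be the disjoint union of these sets. To $\theta\in\mathcal N(\alpha,k)$ assign
$$L(\theta)=13k\log n+6p(\alpha)\log(np_n)+11\log n.$$
Then
$$\sum_{\theta\in\mathcal N}e^{-L(\theta)}\le1,\qquad 8L(\theta)\le\operatorname{pen}(\alpha,k)+88\log n. \tag{3.9}$$

The next proposition says that a vector of small covariance norm that vanishes at the observed sites is small at the test sites. Its proof combines symmetrization with Maurey's approximation argument. Related inequalities are in Rudelson and Vershynin (2008) and Srebro, Sridharan and Tewari (2010).

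**Proposition 3.4.** *Assume (C1) and (C2). For large $n$, the following holds with probability at least $1-n^{-6}$, simultaneously for all $\theta\in\mathcal N$ and $b_0,b_1\in\mathbb R^{2n}$. If $e=2g+V_0b_0+V_1b_1$ satisfies $\iota'e=0$, then*
$$\|e\|^2\le K\{(1+U)\log^3n+L(\theta)\},\qquad U=b_0'V_0b_0+b_1'V_1b_1.$$

*Proof.* The design distribution is invariant under exchanges of the indices $i$ and $n+i$. We may therefore fix the $2n$ points and decide by independent fair coins which member of each pair is observed. Call the observed and test index sets $I_1$ and $I_2$.

For a fixed index set $I$, the difference $|I\cap I_2|-|I\cap I_1|$ is a sum of at most $|I|$ independent signs. By Hoeffding's inequality, it is at most $\sqrt{2|I|z}\le|I|/2+z$ with probability at least $1-e^{-z}$. On that event,
$$|I\cap I_2|\le3|I\cap I_1|+2z. \tag{3.10}$$

First we approximate $h=C_0b_0+C_1b_1$. Write $\mathbf c_\omega=(\cos\omega's_i)_{i=1}^{2n}$ and $\mathbf s_\omega=(\sin\omega's_i)_{i=1}^{2n}$. Each $C_j$ has the form
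$$C_j=\int(\mathbf c_\omega\mathbf c_\omega'+\mathbf s_\omega\mathbf s_\omega')\,\mu_j(d\omega),\qquad \mu_j(\mathbb R^d)\le B.$$
Here $\mu_1$ is supported on $\{|\omega|\le n^3\}$. By Carathéodory's theorem, we may take $\mu_0$ to be supported on a set $\Xi$ of at most $4n^2+1$ points, chosen without reference to the coins. Let $\mathcal V$ consist of the vectors $\pm\mathbf c_\omega$ and $\pm\mathbf s_\omega$ with $|\omega|\le n^3$ or $\omega\in\Xi$. By the Cauchy–Schwarz inequality,
$$\int(|\mathbf c_\omega'b_j|+|\mathbf s_\omega'b_j|)\,\mu_j(d\omega)\le(2B\,b_j'C_jb_j)^{1/2}.$$
Hence $h\in M\operatorname{conv}(\mathcal V)$, where $M$ is the least power of two that is at least $\max(2B,2\sqrt{BU})$.

In the supremum norm, $\mathcal V$ has a $1/(4n)$-net with at most $n^K$ elements. Let $0\le l\le l_n=\lceil\log_2n\rceil$. Given a convex combination of net elements, draw $\lceil8\cdot4^l\log(8n)\rceil$ elements independently according to its weights. By Hoeffding's inequality, their average is within $2^{-l-1}$ of the combination in every coordinate with positive probability. Thus $\operatorname{conv}(\mathcal V)$ has a $2^{-l}$-net $\mathcal V_l$ with $\log|\mathcal V_l|\le K4^l\log^2n$.

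For every $l\le l_n$ and $\tilde h\in\mathcal V_l$, apply (3.10) to the following sets:

* $\{i:|\tilde h_i|>3\cdot2^{-l}\}$, with $z=K4^l\log^2n$;
* $\{i:|2g_i+\tilde M\tilde h_i|>3\tilde M2^{-l}\}$, with $z=K4^l\log^2n+L(\theta)$, for each $\theta\in\mathcal N$ and each power of two $\tilde M\in[1,4Bn]$.

By (3.9), all these inequalities hold with probability at least $1-n^{-6}$ if $K$ is large enough. We work on this event.

Let $f=2g+h$ and $t_l=M2^{-l}$. Note that $\|2g\|_\infty\le2B$. Choose $\tilde h\in\mathcal V_l$ with $\|h-M\tilde h\|_\infty\le t_l$. If $t_l>2B$, put $\tilde f=M\tilde h$. Otherwise $M\le4Bn$, and we put $\tilde f=2g+M\tilde h$. In both cases $\|f-\tilde f\|_\infty\le2t_l$, and $\{i:|\tilde f_i|>3t_l\}$ is one of the sets above. Therefore
$$\#\{i\in I_2:|f_i|>5t_l\}\le3\,\#\{i\in I_1:|f_i|>t_l\}+K4^l\log^2n+2L(\theta)\mathbf 1_{\{t_l\le2B\}}.$$
Multiply by $t_l^2$ and sum over $l$. Since $\|f\|_\infty\le2M$ and $t_{l_n}\le M/n$, we obtain
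$$\sum_{i\in I_2}f_i^2\le K\Big\{\sum_{i\in I_1}f_i^2+M^2\log^3n+L(\theta)\Big\}.$$
Finally, $\|e-f\|^2=\|v_0^2b_0+v_1^2b_1\|^2\le2BU$, the vector $e$ vanishes on $I_1$, and $M^2\le K(1+U)$. This gives the result. $\square$

### 3.3. Proof of Theorem 3.1

Apply Proposition 3.3 to every $\theta\in\mathcal N$ with $z=L(\theta)+6\log n\le2L(\theta)$. Let $\mathcal E$ be the event on which all its conclusions hold, the conclusion of Proposition 3.4 holds, and $\max_{i\le n}Z_i^2\le K\log n$. Then $P(\mathcal E^c)\le Kn^{-6}$.

We begin by bounding the prediction error of each $\theta\in\mathcal N$ on $\mathcal E$. Take
$$b_j=\bar V^{-1}y-\iota\Sigma_j^{-1}u,\qquad j=0,1.$$
Then $U\le4Y+2Q$, and
$$e=2g+2y-V_0\iota\Sigma_0^{-1}u-V_1\iota\Sigma_1^{-1}u.$$
By the definition of $u$, we have $\iota'e=0$. By (3.5), $e_i=\hat S_i(\theta_0)-\hat S_i(\theta)$ for $i>n$. Proposition 3.4 and parts (ii) and (iii) of Proposition 3.3 now give
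$$\sum_{i=n+1}^{2n}\{\hat S_i(\theta)-\hat S_i(\theta_0)\}^2\le K\{D_n+G+Q+L(\theta)\}\log^3n. \tag{3.11}$$

Next, round the coordinates of $\hat\theta$ toward zero, using $v^2-1/B$ as the variance coordinate. This gives $\tilde\theta\in\mathcal N(\hat\alpha,\hat k)$. Every mean and covariance entry changes by at most $Kn^{-3}$. Hence $\Sigma$ and $\Sigma^{-1}$ change by at most $Kn^{-2}$ in operator norm. On $\mathcal E$, the log-likelihood and every predictor change by at most $Kn^{-1}\log n\le n^{-1/2}$.

Let $\Lambda=\{\ell(\theta_0)-\ell(\theta_*)\}_+$, with $\theta_*$ from Proposition 3.2. Since $\Gamma(\hat\alpha,\hat k)\le\Gamma(\alpha^0,k_*)$, we have on $\mathcal E$
$$\operatorname{pen}(\hat\alpha,\hat k)\le\operatorname{pen}(\alpha^0,k_*)+2\{\ell(\tilde\theta)-\ell(\theta_0)\}+2\Lambda+2.$$
Evaluate $D_n,G,Q$ at $\tilde\theta$. Proposition 3.3(i) yields
$$\tfrac14(D_n+G+Q)+\operatorname{pen}(\hat\alpha,\hat k)-4L(\tilde\theta)\le\operatorname{pen}(\alpha^0,k_*)+2\Lambda+26\log n. \tag{3.12}$$
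Combining (3.9), (3.11) and (3.12), we obtain on $\mathcal E$
$$\sum_{i=n+1}^{2n}\{\hat S_i(\hat\theta)-\hat S_i(\theta_0)\}^2\le K\{\operatorname{pen}(\alpha^0,k_*)+\Lambda+\log n\}\log^3n. \tag{3.13}$$

It remains to take expectations. Uniformly over $\Theta$, we have $|\hat S_i(\theta)|\le K(n+\sqrt n\|Z\|)$, and this bound has fourth moment at most $Kn^4$. By the Cauchy–Schwarz inequality, $\mathcal E^c$ contributes at most $K$ to the expectation of the left side of (3.13). The estimate $\hat\theta$ depends only on the first $n$ observations. By (2.1), that expectation therefore equals $n\{R_n(\hat S_{\rm GIC})-R_n^*\}$. Proposition 3.2(ii) gives (3.1), and Proposition 3.2(i) then gives (3.2). $\square$

**Remark 3.1.** The proof does not require $\hat\theta$ to converge. It does not even separate measurement error from high-frequency signal.

**Remark 3.2.** Deducing a regret bound from a likelihood bound is familiar in empirical Bayes theory for independent data [Jiang and Zhang (2009)]. Here the deduction rests on (3.8), which limits how much doubling the sample can reveal about the difference between two covariances.

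## 4. Limits of spatial prediction under an unknown covariance

The lower bound below holds for every size of $N_n$. It applies even to predictors that know $q$, the order of $N_n$, and that $\beta_0=0$.

**Theorem 4.1.** *Let $d\ge1$, assume (C1), and let $1\le N\le n$. Let $\hat S$ be any predictor.*

(i) *There is $\theta_0\in\Theta$, with $\beta_0=0$ and $cN\le N_n\le N$, such that*
$$R_n(\hat S)/R_n^*\ge1+cN^{-(d-1)/(d+1)}.$$

(ii) *If $\eta$ is only required to be stationary, the same statement holds with $1+c$ on the right side.*

*Proof.* For (i), let $k=\lfloor N^{2/(d+1)}\rfloor$ and $m=k^{d-1}$, and let $\sigma_j$ be as in Section 2. For (ii), let $k=\lfloor N\rfloor$ and $m=1$, and let $\sigma_j$ be uniform on $\{\pm(j,0,\dots,0)'\}$. Throughout, $j$ ranges over $k+1,\dots,2k$. In both cases,
$$k\le n,\qquad m\le n^2,\qquad cN\le k\sqrt m\le N.$$
The $\sigma_j$ have disjoint supports, $(\sum_j\sigma_j)^*\le K/m$, and $\mathcal I(\sigma_j)\ge c/m$.

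Put $w=\varepsilon\sqrt m/n$, where $\varepsilon\le1/4$ is chosen below. For $\xi\in[1,2]^k$, take the spectral measure $w\sum_j\xi_j\sigma_j$ and the error variance $1-w\sum_j\xi_j\ge1/2$. Let $C$ and $T$ be the covariance function and operator of this spectral measure. Let $\Omega_j$ and $T_j$ be those of $\sigma_j$. Proposition 3.1 gives, uniformly in $\xi$, $j$ and $t$,
$$\begin{gathered}E\Omega_j^2(s_0-s_1)\ge c/m,\qquad E\Omega_j^2(s_0-t)\le K/m,\\ \|T\|\le Kw/m,\qquad EC^2(s_0-t)\le Kkw^2/m.\end{gathered} \tag{4.1}$$
It also gives $N_n\ge c\varepsilon N$. On the other hand, $N_n\le nC(0)\le N$.

Let $W_j$ be the $n\times n$ matrix with off-diagonal entries $\Omega_j(s_a-s_b)$ and zero diagonal. Let $\mathbf o_j=(\Omega_j(s_0-s_a))_{a=1}^n$. The optimal predictor is
$$\hat S_\xi=\mathbf c'\Sigma^{-1}Z,\qquad \Sigma=I+w\sum_j\xi_jW_j\succeq I/2,\qquad \mathbf c=w\sum_j\xi_j\mathbf o_j.$$

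We use a van Trees argument [Gill and Levit (1995)] with weights that depend on the data. Give the $\xi_j$ independent priors with density $\varphi(t)=2\sin^2(\pi t)$ on $[1,2]$. Expectations now include the prior, and we may assume that $E(\hat S-\hat S_\xi)^2<\infty$. Let $\dot\ell_j$ be the derivative in $\xi_j$ of the log joint density of $(\xi,Z)$ given the design. Integration by parts in $\xi_j$ gives
$$E\{(\hat S-\hat S_\xi)\dot\ell_j\,\mathbf o_j'Z\}=E\{(\partial_j\hat S_\xi)\,\mathbf o_j'Z\}.$$
Summing over $j$ and applying the Cauchy–Schwarz inequality,
$$E(\hat S-\hat S_\xi)^2\ge\frac{\big[\sum_jE\{(\partial_j\hat S_\xi)\,\mathbf o_j'Z\}\big]^2}{E\big(\sum_j\dot\ell_j\,\mathbf o_j'Z\big)^2}. \tag{4.2}$$

First we bound the numerator. Since $\partial_j\hat S_\xi=w(\mathbf o_j-W_j\Sigma^{-1}\mathbf c)'\Sigma^{-1}Z$,
$$E\{(\partial_j\hat S_\xi)\,\mathbf o_j'Z\}=wE\|\mathbf o_j\|^2-wE\operatorname{tr}(\Sigma^{-1}W_jM_j).$$
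Here $M_j$ is the average of $\mathbf o_j\mathbf c'$ over $s_0$. Its $(a,b)$ entry is the kernel of $T_jT$ at $(s_a,s_b)$. Treating off-diagonal and diagonal entries separately, (4.1) gives
$$E\|W_j\|_F^2\le\frac{Kn^2}m,\qquad E\|M_j\|_F^2\le K\Big(\frac{n^2w^2}{m^3}+\frac{nkw^2}{m^2}\Big)\le\frac{K\varepsilon^2}m.$$
Also $E\|\mathbf o_j\|^2\ge cn/m$. Each summand in the numerator is thus at least $(c-K\varepsilon)wn/m$. Fix $\varepsilon$ small, depending only on $(d,B)$. The numerator is then at least $c(kwn/m)^2$.

Next we bound the denominator. Apply Proposition 3.1(i) to $\mu=\sum_j\sigma_j$, with $\psi(\omega)=\dot\ell_j\sum_aZ_ae^{-i\omega's_a}$ on the support of $\sigma_j$. This function does not depend on $s_0$, so
$$E\Big(\sum_j\dot\ell_j\,\mathbf o_j'Z\Big)^2\le\frac Km\sum_jE\{\dot\ell_j^2\,Z'(I+W_j)Z\}.$$
Given $\xi$ and the sites, $\dot\ell_j$ is $(\varphi'/\varphi)(\xi_j)$ plus a centered Gaussian quadratic form of variance at most $2w^2\|W_j\|_F^2$. The fourth moment of such a form is at most 15 times its squared variance. The form $Z'(I+W_j)Z$ is nonnegative, with conditional mean
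$$t_j=n+\sum_{a\ne b}(\Omega_jC)(s_a-s_b)$$
and conditional second moment at most $3t_j^2$. Hence
$$E\{\dot\ell_j^2\,Z'(I+W_j)Z\}\le KE\big[\{(\varphi'/\varphi)^2(\xi_j)+w^2\|W_j\|_F^2\}\,t_j\big]. \tag{4.3}$$

For any bounded even function $f$,
$$E\Big\{\sum_{a\ne b}f(s_a-s_b)\Big\}^2\le n^4\{Ef(s_0-s_1)\}^2+4n^3\sup_t\{Ef(s_0-t)\}^2+2n^2Ef^2(s_0-s_1).$$
Take $f=\Omega_j^2$. By (4.1) and $m\le n^2$, we get $w^4E\|W_j\|_F^4\le K$. Now take $f=\Omega_jC$, for which $0\le Ef(s_0-s_1)=\operatorname{tr}(T_jT)\le\|T\|$. This gives
$$E(t_j^2\mid\xi)\le K\Big(n^2+\frac{n^4w^2}{m^2}+\frac{n^3kw^2}{m^2}+\frac{n^2kw^2}m\Big)\le Kn^2.$$
The prior has finite Fisher information, so (4.3) is at most $Kn$. The denominator of (4.2) is therefore at most $Kkn/m$.

We conclude that $E(\hat S-\hat S_\xi)^2\ge ckw^2n/m\ge ck/n$. By (2.1), some $\xi$ has excess risk at least $ck/n$. Since $R_n^*\le N/n$, its relative excess risk is at least $ck/N$. The two choices of $k$ give (i) and (ii). $\square$

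**Remark 4.1.** Fix $0<\delta<1$ and consider all $\theta_0\in\Theta$ with $\beta_0=0$ and $N_n\ge n^\delta$. By Theorems 3.1 and 4.1, a predictor that is asymptotically efficient uniformly over this class exists if and only if $d\ge2$.

## 5. Spatial prediction without measurement error

We now allow $v_0^2=0$. In this section the design distribution, the number $p$ of variables and $\theta_0$ are fixed, and constants may depend on them. Condition (C2) is replaced by a condition of finite smoothness.

**(C3)** $\liminf_{r\to\infty}r^\gamma F_0([r,\infty))>0$ for some $\gamma>0$.

The value of $\gamma$ need not be known. Instead of selecting one model, we average over models. For $k\ge0$ and $l\ge1$, consider all $\theta$ with $v^2>0$ and at most $k$ atoms whose $2k+p+2$ coordinates are multiples of $2^{-l}$ in $[-2^l,2^l]$. Give each the weight $\pi(\theta)=2^{-5l(2k+p+2)}$. Summed over all $k$ and $l$, the weights total less than one.

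Let $f_{\theta,m}$ be the density of $(Z_1,\dots,Z_m)$ given the design. Define the predictive density of $Z_{m+1}$ by
$$\hat f_m(z)=\frac{\sum_\theta\pi(\theta)f_{\theta,m+1}(Z_1,\dots,Z_m,z)}{\sum_\theta\pi(\theta)f_{\theta,m}(Z_1,\dots,Z_m)}.$$
This is an average of kriging distributions with weights proportional to $\exp(-\mathrm{GIC}/2)$, where the penalty is $10\,l\log2$ per parameter. Let $f_m^*$ be the true conditional density of $Z_{m+1}$.

**Theorem 5.1.** *Let $d\ge2$ and $v_0^2\ge0$, and assume (C1) and (C3). Then*
$$\frac1n\sum_{m=0}^{n-1}E\,\mathrm{KL}(f_m^*\,\|\,\hat f_m)=O\big(n^{-(d-1)/(d+1)}\log^3n\big).$$

*Proof.* We use the chain rule for divergences, as in Yang and Barron (1999). For each $\theta_*$ in the mixture, it gives
$$\sum_{m<n}E\,\mathrm{KL}(f_m^*\,\|\,\hat f_m)\le-\log\pi(\theta_*)+E\,\mathrm{KL}(f_{\theta_0,n}\,\|\,f_{\theta_*,n}). \tag{5.1}$$
We construct $\theta_*$ so that the deleted bands supply their own measurement error.

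Let $J=\lceil n^{2/(d+1)}\rceil$ and mark the first $J$ bands. Write $W$ for the total mass of the bands that are currently unmarked. As long as some unmarked band with $j\le n^2$ has $w_j>W/J$, mark it and update $W$. Each step multiplies $W$ by at most $1-1/J$. By (C3), we always have $W\ge F_0([n^2,\infty))\ge cn^{-2\gamma}$. The procedure therefore stops with at most $KJ\log n$ marked bands. At that point,
$$n^2\sum_{j\text{ unmarked}}\frac{w_j^2}{j^{d-1}}\le n^2W^2\{J^{-d}+n^{-2(d-1)}\}\le2JW^2.$$

Replace each marked band by $\lceil\log n\rceil$ atoms as in Proposition 3.2. The error (3.4) is eventually smaller than any fixed power of $1/n$. Delete the unmarked bands and use the error variance $v_0^2+W$. Round all coordinates with $l=\lceil K\log n\rceil$, rounding the error variance upward. For large $K$ and $n$, moment matching and rounding together change each mean and covariance entry by at most $n^{-2\gamma-2}$.

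The resulting $\theta_*$ has $-\log\pi(\theta_*)\le KJ\log^3n$ and $\Sigma(\theta_*)\succeq WI$. The means contribute $O(1)$ to the last term of (5.1). Let $\lambda_i$ be the eigenvalues of $\Sigma^{-1}(\theta_*)\Sigma(\theta_0)$. By Proposition 3.1(i) and (3.3),
$$A_n:=\sum_i(\lambda_i-1)^2\le W^{-2}\|\Sigma(\theta_0)-\Sigma(\theta_*)\|_F^2,\qquad EA_n\le KJ,\qquad A_n\le Kn^2.$$

It remains to bound the $\lambda_i$ from below. Let $\zeta$ be the smallest distance between two of the $n$ sites. For $d\ge2$, the standard Bessel estimate gives $|\Omega(t)|\le Kt^{-1/2}$. Hence for $r\ge Kn^2/\zeta$, the off-diagonal entries of $(\Omega(r|s_i-s_j|))$ are at most $1/(2n)$ in absolute value, and this matrix is at least $I/2$. By (C3), $\Sigma(\theta_0)\succeq c(\zeta/n^2)^\gamma I$. Also $\|\Sigma(\theta_*)\|\le Kn$.

Since $\lambda-1-\log\lambda\le K(\lambda-1)^2\{1+\log_+(1/\lambda)\}$, we obtain
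$$\mathrm{KL}(f_{\theta_0,n}\,\|\,f_{\theta_*,n})\le K+KA_n\log(2n/\zeta).$$
By (C1), $P(\zeta\le t)\le Kn^2t^d$. Splitting the expectation at $\zeta=n^{-3}$ shows that it is at most $KJ\log n$. Substitution into (5.1) completes the proof. $\square$

**Remark 5.1.** It follows that $E\,\mathrm{KL}(f_m^*\|\hat f_m)\to0$ along a set of sample sizes of density one. By Pinsker's inequality, along that set each fixed quantile of $\hat f_m$ differs from the true one by $o_p(1)$ kriging standard errors. Equal-tailed prediction intervals then have asymptotically correct coverage and the same length as when the covariance is known.

## 6. Examples

### 6.1. Fixed and mixed domains

Here $F_0$ is expressed in the original units of length, and $(F_0,v_0^2)$ does not depend on $n$.

**Corollary 6.1.** *Let $d\ge2$, assume (C1) and (C2), and suppose that $\tau_np(\alpha^0)$ is bounded by a power of $\log n$. Then $\hat S_{\rm GIC}$ is asymptotically efficient in each of the following cases:*

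(i) *$\rho_n\ge n^\delta$ for some $\delta>0$, and $C_{F_0}$ is not constant;*

(ii) *$\rho_n\ge1$ and (C3) holds. This includes a fixed domain.*

*Proof.* Rescaling multiplies all frequencies by $\rho_n$. Proposition 3.2(i) therefore gives
$$KN_n\ge\min\{J^{d-1},\ nF_0([J/\rho_n,\infty))\}$$
for every integer $J\ge1$. In case (i), choose $r_0>0$ with $F_0([r_0,\infty))>0$ and take $J=\lfloor r_0\rho_n\rfloor$. In case (ii), take $J=\lfloor n^{1/(d-1+\gamma)}\rfloor$. In both cases $N_n$ grows at least like a positive power of $n$, and (3.2) applies. $\square$

**Example 6.1 (Matérn fields).** On a fixed domain, a Matérn field of smoothness $\nu$ has $w_j\asymp j^{-2\nu-1}$. Thus $\kappa_n\asymp n^{2/(4\nu+d+1)}$, and $N_n$ is at least of order $n^{d/(2\nu+d)}$. For the isotropic exponential covariance in the plane, with $\tau_np(\alpha^0)=O(\log n)$, (3.1) gives a relative excess risk of $O(n^{-4/15}\log^5n)$. The procedure makes no use of the Matérn form.

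**Example 6.2 (Irregular spectra).** Condition (C3) is preserved when any isotropic covariance is added. It also holds for $F_0=\sum_{j\ge1}2^{-j}\delta_{2^j}$, which has no spectral density. Corollary 6.1(ii) covers all these fields.

### 6.2. Variable selection

The next result is a counterpart, with no parametric covariance model, of Theorem 5.2 of Chang, Huang and Ing (2014) for white-noise regressors.

**Corollary 6.2.** *Let $d\ge2$ and assume (C1) and (C2), with $\alpha^0$ and its coefficients fixed. Suppose that, for some fixed $c_x>0$ and all vectors $b$,*
$$E\operatorname{var}(x_0'b\mid s_0)\ge c_x\sum_{j\ge1}b_j^2.$$
*If $n^{2/(d+1)}\log^2n+\log p_n=o(\tau_n)$ and $\tau_n=o(n/\log^3n)$, then $P(\hat\alpha=\alpha^0)\to1$, uniformly over the $(F_0,v_0^2)$ allowed by (C2).*

*Proof.* The difference $\hat S_0(\hat\theta)-\hat S_0(\theta_0)$ equals $x_0'(\hat\beta-\beta_0)$ plus a function of $s_0$ and the data. By (2.1) and (3.1),
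$$c_xE\sum_{j\ge1}(\hat\beta_j-\beta_{0,j})^2\le R_n(\hat S_{\rm GIC})-R_n^*\to0.$$
Hence $P(\hat\alpha\supseteq\alpha^0)\to1$. Next, (3.12) and Proposition 3.2 give
$$\{\tau_n-24\log(np_n)\}\,p(\hat\alpha)\le\tau_np(\alpha^0)+O_p(n^{2/(d+1)}\log^2n).$$
Dividing by $\tau_n$ shows that $P\{p(\hat\alpha)\le p(\alpha^0)\}\to1$. $\square$

## 7. Summary and discussion

In dimension two or higher, one realization of an isotropic Gaussian field carries enough information for efficient kriging, even when its covariance function cannot be estimated consistently. Penalized likelihood followed by ordinary plug-in kriging achieves this. Up to logarithmic factors, the worst-case relative cost of not knowing the covariance is $N_n^{-1/3}$ in the plane and $N_n^{-1/2}$ in three dimensions.

Several questions remain. The upper and lower bounds differ by a factor $\log^5n$. For this reason (3.2) does not give efficiency when $N_n$ grows only like a small power of $\log n$, as can happen for analytic fields on a fixed domain. Without measurement error, our result concerns model averaging and holds on average over sample sizes. We have not proved it for a single selected model at every $n$.

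Random sampling is used throughout. On a regular grid, aliasing would have to be controlled by further assumptions on the spectrum. Finally, (2.2) requires a global maximization over the frequencies, and we have not addressed its computation.
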